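\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{Ulam's constant exceeds $2$ in every dimension above two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The longest chain among $n$ random points has length asymptotic to $c_dn^{1/d}$ in the $d$-dimensional cube, and to $m_dn^{1/d}$ in a causal diamond of $d$-dimensional Minkowski space. In the plane both constants equal $2$. We prove that $c_d>2$ and $m_d>2$ for every $d\ge3$. The proof uses stationary Hammersley lines on a cylinder to compute the law of one step of a planar optimal path, and then lifts this path to dimension $d$.

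We also prove that $(c_d^d)$ is supermultiplicative, so that $c_d\le c_{d'}$ whenever $d$ divides $d'$.
\end{abstract}

\section{Introduction}

Hammersley \cite{Ham} showed that the longest increasing path through $n$ uniform points of a square has length of order $\sqrt n$. The constant, equal to $2$, was found by Logan and Shepp \cite{LS} and by Vershik and Kerov \cite{VK}. It was later explained through stationary versions of Hammersley's lines by Aldous and Diaconis \cite{AD} and by Cator and Groeneboom \cite{CG}. Basdevant, Enriquez, Gerin and Gou\'er\'e \cite{BEGG} reduced this explanation to a local balance property on a bounded domain. All these arguments are planar. Our aim is to use them in higher dimension, where no exact solution is known.

Given a closed convex cone $K\subset\R^d$, write $y\prec y'$ if $y'-y$ is in the interior of $K$, and put $I(y)=\{z;\ 0\prec z\prec y\}$. We study the two classical cones, each with its time function $t$.
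\begin{itemize}
\item {\bf The cube.} $K=\R_+^d$ and $t(y)=y_1+\dots+y_d$.
\item {\bf The diamond.} $K=\{(t,x)\in\R\times\R^{d-1};\ t\ge|x|\}$, and $t$ is the first coordinate.
\end{itemize}
In each model the non-empty intervals $I(y)$ are all equivalent under linear automorphisms of $K$. Take a Poisson process of unit intensity. The length of its longest chain in $I(y)$, divided by $|I(y)|^{1/d}$, converges in probability to a constant as the volume $|I(y)|$ tends to infinity. This is due to Bollob\'as and Winkler \cite{BW} for the cube, where the constant is denoted by $c_d$, and to Bollob\'as and Brightwell \cite{BB} for the diamond, where it is denoted by $m_d$. In causal set theory, $m_d$ is the factor which converts the length of a chain into proper time \cite{BG}. We have $c_1=1$ and $c_2=m_2=2$.

For $d\ge3$, a greedy construction and first moment estimates give \cite{BW,BG}
$$
b_d:=\frac{d}{(d!)^{1/d}\,\Gamma(1+1/d)}\le c_d<e,
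\qquad
\frac{2^{1-1/d}}{\Gamma(1+1/d)}\le m_d\le\frac{2^{1-1/d}\,e\,(d!)^{1/d}}{d}.
$$
Pittel \cite{Pit} recently refined the upper bound on $c_d$. We know of no published improvement of the lower bounds, and they do not decide whether leaving the plane increases the constant. For the cube, $b_3=1.848\ldots$ and $b_4=1.993\ldots$ For the diamond, the lower bound is below $2$ in every dimension and both bounds tend to $2$. This leaves open the possibility that $m_d=2$ for all $d$, although simulations suggest $m_3\approx2.3$ \cite{RW}. (See \cite{BGKM} for simulations in the cube.) Our main result settles the comparison with the plane.

\begin{theo}\label{Th:main}
For every $d\ge3$,
$$
c_d>2\qquad\text{and}\qquad m_d>2 .
$$
Moreover $c_d^d\ge4\,b_{d-1}^{d-1}>b_d^d$. In particular $c_3\ge(32/\pi)^{1/3}>2.167$ and $c_4>2.242$.
\end{theo}

Since $m_d\to2$, the number $2$ is the best lower bound on $m_d$ valid in all dimensions, and $(m_d)_{d\ge2}$ is not monotone. By contrast, the sequence $(c_d)$ tends to $e$ and is expected to be increasing. Theorem \ref{Th:main} gives the first open case, $c_2<c_3$. We do not obtain the full monotonicity, but we prove the following inequalities between dimensions.

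\begin{theo}\label{Th:dim}
For all $d,d'\ge1$,
$$
c_{d+d'}^{d+d'}\ge c_d^d\,c_{d'}^{d'}\qquad\text{and}\qquad c_{d+1}^{d+1}\ge2\,c_d^d .
$$
In particular $c_d\le c_{kd}$ for every integer $k\ge1$.
\end{theo}

Here is the strategy for Theorem \ref{Th:main}. We keep one coordinate of $\R^d$ and encode the other $d-1$ by a single volume. Line after line, this extracts an exact copy of the planar model from the $d$-dimensional one. A planar optimal path then lifts to a chain of $\R^d$, whose duration is a sum of non-linear functions of the planar steps. The value $c_2=2$ only gives the mean of a step, and we need its whole law. We find this law in Theorem \ref{Th:step}. As in \cite{BEGG}, we work in a bounded geometry and the computation rests on a local balance property (Lemma \ref{Lem:balance}).

Three ideas are borrowed. The reversibility of Hammersley's lines is a form of Burke's theorem \cite{CG}. Stationary processes were used to describe the environment seen from a geodesic by Martin, Sly and Zhang \cite{MSZ}, in exponential last-passage percolation. Lifting an exploration from a quotient is a standard device in percolation \cite{BS}.

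The last section, which only uses Lemma \ref{Lem:colour}, contains the proof of Theorem \ref{Th:dim}.

\section{Coloured chains}

All Poisson processes have unit intensity. Let $\Xi_1,\Xi_2,\dots$ be independent Poisson processes on $K$. A \emph{coloured chain} of length $n$ is a chain $y_1\prec\dots\prec y_n$ with $y_i\in\Xi_i$ for each $i$. Let $h(y)$ be the largest length of a coloured chain in $I(y)$. It is finite, since the expected number of such chains of length $n$ is at most $|I(y)|^n/n!$.

\begin{lem}[Colours do not matter]\label{Lem:colour}
There is a Poisson process $\Xi$ on $K$ such that, for every $y$, the longest chain of $\Xi$ in $I(y)$ has length $h(y)$.
\end{lem}

\begin{proof}
Put $\Xi=\{y;\ y\in\Xi_{h(y)+1}\}$. Reveal all the processes in the order of time. The value $h(y)$ only depends on points strictly earlier than $y$, so $\Xi$ has compensator $\sum_n\mathbf 1_{h(y)=n-1}\,dy=dy$. Hence $\Xi$ is a Poisson process.

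If $y'\in\Xi$ and $y'\prec y$, then $h(y)\ge h(y')+1$. So the chains of $\Xi$ in $I(y)$ have length at most $h(y)$. Conversely, let $h(y)=n\ge1$ and let $y'$ be the earliest endpoint of a coloured chain of length $n$ in $I(y)$. Then $h(y')=n-1$, so that $y'\in\Xi$. We conclude by induction on $n$.
\end{proof}

Let $T_N$ be the smallest value of $t(y_N)$ over coloured chains of length $N$, and put
$$
\tau=\liminf_{N\to\infty}\E[T_N]/N.
$$
We write $\omega_j$ for the volume of the unit ball of $\R^j$.

\begin{lem}\label{Lem:tau}
For the cube, $c_d\ge d/\tau$. For the diamond, $m_d>2$ as soon as $\omega_{d-1}\tau^d/d<1/2$.
\end{lem}

\begin{proof}
Let $\gamma$ stand for $c_d$ or $m_d$. We have $|I(y)|\le\kappa\,t(y)^d$, with $\kappa=d^{-d}$ for the cube and $\kappa=2^{1-d}\omega_{d-1}/d$ for the diamond. Fix $\eps>0$. By compactness, $\{z\in K;\ t(z)\le1\}$ is covered by finitely many sets $\{z\prec y_j\}$ with $t(y_j)\le1+\eps$. Dilate by $r$ and apply Lemma \ref{Lem:colour}. With probability tending to $1$ as $r\to\infty$, no coloured chain ending by time $r$ is longer than $(1+2\eps)\gamma\kappa^{1/d}r$. Therefore $\tau\gamma\kappa^{1/d}\ge1$, which gives both claims.
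\end{proof}

\section{Hammersley's lines on a cylinder}

This section is planar. Fix $\theta\in\{0,1\}$ and put $\be=(\theta,1)$. We will use $\theta=0$ for the cube and $\theta=1$ for the diamond. A point $(x,y)$ has \emph{abscissa} $s=x-\theta y$ and \emph{height} $y$. Let $\rho(s)$ be the least height of a point of $\R_+^2$ with abscissa $s$. Thus $\rho=0$ on $\R_+$, while for $s<0$ we have $\rho(s)=+\infty$ if $\theta=0$ and $\rho(s)=|s|$ if $\theta=1$. In both cases $\rho$ is subadditive.

\subsection*{Stationary lines}

Fix $A,B>0$ and consider the cylinder $\R^2/\Z(A,-B)$. On it, abscissae are defined modulo $L=A+\theta B$. A \emph{line} is a path made of east and south edges, invariant under translation by $(A,-B)$, with finitely many edges per period. It turns from south to east at its \emph{lower corners}, and from east to south at its \emph{upper corners}.

A line is determined by its finite set of lower corners in the cylinder. Let $M$ be the measure on lines given by Lebesgue measure on these unordered sets, summed over their cardinality. The upper corners have the same coordinates, paired differently, so $M$ is also Lebesgue measure for the upper corners. In particular $M$ is invariant under central symmetry.

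Given a line $\Gamma$, throw a Poisson process on the cylinder above $\Gamma$. Its minimal points are the lower corners of a line $\Gamma'$, the \emph{next line above} $\Gamma$. The density of $\Gamma'$ with respect to $M$ is
$$
\mathbf 1_{\{\Gamma'\text{ is above }\Gamma\}}\exp(-\text{area between }\Gamma\text{ and }\Gamma').
$$
The \emph{next line below} is defined symmetrically, and the same expression is the density of $\Gamma$ as the next line below $\Gamma'$. Modulo translations along $\be$ the measure $M$ is finite, and we denote by $\pi$ its normalization. Up to such translations we have obtained the following reversibility.
\begin{itemize}
\item[(R)] If $\Gamma$ has law $\pi$ and $\Gamma'$ is the next line above $\Gamma$, then $\Gamma'$ has law $\pi$ and, given $\Gamma'$, the line $\Gamma$ is distributed as the next line below $\Gamma'$.
\end{itemize}

\subsection*{Optimal paths}

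Let $\Pi_1,\dots,\Pi_N$ be Poisson processes on $(\R/L\Z)\times\R_+$, extended periodically to $\R\times\R_+$. Let $\Gamma_0$ and $\Lambda_{N+1}$ be lines with law $\pi$. All these objects are independent. We describe a line $\Gamma_n$ by its least height $F_n(s)$ at abscissa $s$, and a line $\Lambda_n$ by its greatest height $G_n(s)$. For $1\le n\le N$ define
\begin{align*}
F_n(s)&=\min_{(s',v)\in\Pi_n}\{F_{n-1}(s')+v+\rho(s-s')\},\\
G_n(s)&=\max_{(s',v)\in\Pi_n}\{G_{n+1}(s')-v-\rho(s'-s)\}.
\end{align*}
The points with abscissa $s'$ and height $F_{n-1}(s')+v$ form a Poisson process above $\Gamma_{n-1}$. So $\Gamma_n$ is the next line above $\Gamma_{n-1}$, and likewise $\Lambda_n$ is the next line below $\Lambda_{n+1}$. For almost every $s$, exactly one lower corner of $\Gamma_{n-1}$ has an abscissa $s'$ such that
$$
F_{n-1}(s)=F_{n-1}(s')+\rho(s-s').
$$
We call this corner the \emph{parent} of $s$ on $\Gamma_{n-1}$.

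A \emph{path} is a choice of $(s_n,v_n)\in\Pi_n$ for $1\le n\le N$. Its weight is
$$
F_0(s_1)+\sum_{n=1}^Nv_n+\sum_{n=2}^N\rho(s_n-s_{n-1})-G_{N+1}(s_N).
$$
Both $F_0(s)$ and $G_{N+1}(s)$ equal $-Bs/L+O(1)$, and $\rho(s)+Bs/L$ grows at least linearly in $|s|$. So the minimal weight $W$ is attained. Fix an optimal path, and let $s_0$ be the abscissa of the parent of $s_1$ on $\Gamma_0$.

To describe its steps, take two independent lines $\Gamma,\Lambda$ with law $\pi$, and slide $\Lambda$ along $\be$ until it touches $\Gamma$ from below. Almost surely they touch along a single segment per period. This segment joins a lower corner $p$ of $\Gamma$ to an upper corner $q$ of $\Lambda$. It is horizontal if $\theta=0$, and horizontal or vertical if $\theta=1$. Let $\sigma$ be its length, and let $D_r$ be the image in the cylinder of the part of the quadrant $p-r\be+\R_+^2$ lying below $\Gamma$. Define $v$ by
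$$
\P(v>r\mid\Gamma,\Lambda)=e^{-|D_r|},
$$
and denote by $Q_{A,B}$ the law of $(\sigma,v)$.

\begin{lem}[Steps are contacts]\label{Lem:contact}
For $1\le n\le N$, the parent of $s_n$ on $\Gamma_{n-1}$ has abscissa $s_{n-1}$, and $(|s_n-s_{n-1}|,v_n)$ has law $Q_{A,B}$.
\end{lem}

\begin{proof}
By concatenation of paths and subadditivity of $\rho$, we have $F_{n-1}-G_n\ge W$ everywhere. Cutting the optimal path between $s_{n-1}$ and $s_n$ gives
\begin{align*}
W&\ge\big(F_{n-2}(s_{n-1})+v_{n-1}\big)+\rho(s_n-s_{n-1})-\big(G_{n+1}(s_n)-v_n\big)\\
&\ge F_{n-1}(s_{n-1})+\rho(s_n-s_{n-1})-G_n(s_n)\\
&\ge F_{n-1}(s_n)-G_n(s_n)\ \ge\ W,
\end{align*}
where the first bracket is read as $F_0(s_0)$ if $n=1$. So these are all equalities.

It follows that the Poisson point used at abscissa $s_{n-1}$ lies on $\Gamma_{n-1}$, and is therefore almost surely a lower corner $p$. (For $n=1$ this is the definition of $s_0$.) Similarly $s_n$ is the abscissa of an upper corner $q$ of $\Lambda_n+W\be$. The equalities also show that $p$ is the parent of $s_n$, that the two lines touch along $[p,q]$, and that $v_n=G_{n+1}(s_n)-G_n(s_n)$.

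Now $\Gamma_{n-1}$ is independent of $(\Lambda_n,\Lambda_{n+1})$. By (R), $\Gamma_{n-1}$ and $\Lambda_n$ have law $\pi$, and $\Lambda_{n+1}$ may be viewed as the next line above $\Lambda_n$. After translation by $W\be$, the event $v_n>r$ means that no Poisson point falls in the part of $q+r\be-\R_+^2$ lying above $\Lambda_n+W\be$. Central symmetry exchanges the roles of the two lines, preserves $\sigma$, and turns this region into $D_r$.
\end{proof}

\subsection*{The law of a step}

Put $\psi(r)=(1+r/2)e^{-2r}$, and let $(S,V)$ be a pair of positive random variables such that
\begin{equation}\label{eq:law}
\P(S\in dw,\ V>r)=2e^{-2w}\,e^{-wr-\theta r^2}\,\psi(r)\,\psi(\theta r)\,dw .
\end{equation}

\begin{theo}[Law of a step]\label{Th:step}
There are mixtures $(Q_\eps)_{0<\eps\le1}$ of the laws $Q_{A,B}$ which converge weakly to the law of $(S,V)$ as $\eps\to0$. Moreover $\sup_\eps\int(\sigma^2+v^{3/4})\,dQ_\eps<\infty$.
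\end{theo}

\begin{remark}
For $\theta=0$, formula \eqref{eq:law} reads $\P(S>w,V>r)=e^{-2w-2r-wr}$. This is Gumbel's bivariate exponential law, and both marginals have mean $1/2$. For $\theta=1$ we get $\E S=1/2$ and $\E V=1/4$, and the two coordinates of a step add up to $S+2V$. Both cases agree with $c_2=2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Th:step}]
Between two consecutive contact segments, the lines $\Gamma$ and $\Lambda$ enclose a staircase polygon $\cP$. It is bounded by an upper and a lower path, which join its north-west vertex to its south-east vertex and do not meet elsewhere. The two paths have the same length $\ell$, and $A+B=\sigma+\ell$. Up to translation, touching pairs of lines are in bijection with the triples made of an allowed orientation, a length $\sigma$ and a polygon $\cP$.

A line with a marked corner is described by the position of this corner and by its edge lengths, and $M$ is Lebesgue measure in these coordinates. Mark $p$ and $q$. The touching pair then has a constant density $1/Z(A,B)$ with respect to Lebesgue measure in $\sigma$ and in the free edge lengths. Let us give $(A,B)$ the weight $Z(A,B)e^{-2A-2B}\,dA\,dB$. For each orientation, $(\sigma,\cP)$ now has weight $e^{-2\sigma}e^{-2\ell}$ with respect to Lebesgue measure in $\sigma$ and in the free edge lengths of $\cP$.

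The weight $e^{-2\ell}$ is a probability density, with the following description. Start two paths from the origin, one eastward and one southward, whose edges alternate between east and south and have i.i.d. $\mathrm{Exp}(1)$ lengths. Stop them when they first meet. Their horizontal positions $X_1(y)$ and $X_2(y)$ at depth $y$ are independent compound Poisson processes, with rate $1$ and $\mathrm{Exp}(1)$ jumps, started from $X_1(0)\sim\mathrm{Exp}(1)$ and $X_2(0)=0$. They meet at depth $H=\inf\{y;\ X_2(y)\ge X_1(y)\}$. Since $X_1-X_2$ has centred increments, $H$ is almost surely finite and $\E H=\infty$.

We have thus found a mixture under which the orientation is uniform, $\sigma$ is $\mathrm{Exp}(2)$, $\cP$ is as just described, and the three are independent. In the rest of the proof, $\E$ refers to this mixture. Note that $\E\ell=\infty$.

Let $\cP^r$ be the part of $\cP$ below depth $r$, which is empty if $H\le r$. Put $\Phi_r(\cP)=\exp(-\int_0^rX_1(y)\,dy)$ if $H>r$, and $\Phi_r(\cP)=0$ otherwise.

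\begin{lem}[Local balance]\label{Lem:balance}
For every bounded measurable function $f$ of a polygon up to translation,
$$
\E\big[\Phi_r(\cP)f(\cP^r)\big]=\psi(r)\,\E\big[f(\cP)\big].
$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lem:balance}]
The weight $\Phi_r$ is the product of $e^{-rX_1(0)}$ and of a factor $e^{-(r-y)j}$ for each jump of $X_1$ of size $j$ at a depth $y\le r$. Let $m(y,\cdot)$ be the density of the gap $X_1(y)-X_2(y)$ on $\{H>y\}$, weighted by the factors collected up to depth $y$. With $\alpha=1+r-y$, the forward equation is
$$
\partial_ym(y,z)=\int_0^ze^{-\alpha j}m(y,z-j)\,dj+\int_0^\infty e^{-j}m(y,z+j)\,dj-2m(y,z),
$$
and $m(0,z)=e^{-(1+r)z}$. The right-hand side is a bounded operator on $L^1(\R_+)$, so the solution is unique. It is
$$
m(y,z)=\frac{2+r}{1+\alpha}\,e^{-2y}e^{-\alpha z},
$$
since both sides then equal $\big(z+\frac1{1+\alpha}-2\big)m(y,z)$. Thus $m(r,z)=\psi(r)e^{-z}$. Up to the factor $\psi(r)$, the gap at depth $r$ has the law of the initial gap. The Markov property concludes.
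\end{proof}

The law of $\cP$ is invariant under the reflection $(x,y)\mapsto(y,x)$, which exchanges the two ends of the polygon. So Lemma \ref{Lem:balance} has a mirror version, in which one removes a vertical band at the right end of $\cP$. We denote the mirror weight by $\Phi'_r$. By the same symmetry, we may assume that the contact is horizontal.

Fix $r\ge0$. Consider the top band of $\cP$, of depth $r$, and its right band, of width $\theta r$. Let $J$ be the length of the part of the boundary of $\cP$ lying in these bands. The top band contributes at most $2r+X_1(r)+X_2(r)$, so by symmetry $\E J<\infty$. Let $\ell'$ be the half-perimeter of what remains when both bands are removed, with $\ell'=0$ if nothing remains. Measuring along the lower path shows that $0\le\ell-\ell'\le J$.

If $\ell>J$, the upper path is not contained in the union of the two bands. The region $D_r$ is then the disjoint union of four pieces:
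\begin{itemize}
\item a rectangle of size $\theta r\times r$ to the south-west of $p$;
\item a rectangle of size $\sigma\times r$ under the contact segment;
\item the region under $\Gamma$, to the right of $q$ and down to depth $r$;
\item the mirror region of width $\theta r$, to the north-west of $p$.
\end{itemize}
On the event $\ell>J$ we therefore have
$$
e^{-|D_r|}=e^{-\sigma r-\theta r^2}\,\Phi_r(\cP)\,\Phi'_{\theta r}(\cP^r).
$$

We now favour large cylinders. Let $f_\eps(x)=1-e^{-\eps x}$, and let $Q_\eps$ be the law of $(\sigma,v)$ when the above mixture is biased by $f_\eps(A+B)=f_\eps(\sigma+\ell)$. It is again a mixture of the $Q_{A,B}$. The difference $f_\eps(\sigma+\ell)-f_\eps(\ell')$ is at most $\eps(\sigma+J)$, and so is $f_\eps(\sigma+\ell)$ itself when $\ell\le J$. Hence, for bounded measurable $\chi$,
\begin{align*}
\E\big[f_\eps(\sigma+\ell)\chi(\sigma)e^{-|D_r|}\big]
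&=\E\big[\chi(\sigma)e^{-\sigma r-\theta r^2}\big]\,\E\big[\Phi_r(\cP)\Phi'_{\theta r}(\cP^r)f_\eps(\ell')\big]+O(\eps)\\
&=\E\big[\chi(\sigma)e^{-\sigma r-\theta r^2}\big]\,\psi(r)\psi(\theta r)\,\E f_\eps(\ell)+O(\eps),
\end{align*}
by Lemma \ref{Lem:balance} and its mirror version. The normalizing constant is $\E f_\eps(\ell)+O(\eps)$. Since $\E\ell=\infty$, we have $\E f_\eps(\ell)/\eps\to\infty$, and the convergence to \eqref{eq:law} follows.

Finally, $f_\eps(\sigma+\ell)\le\eps\sigma+f_\eps(\ell)$. So the density of $\sigma$ under $Q_\eps$ is at most $C(1+w)e^{-2w}$, uniformly in $\eps$. We always have $|D_r|\ge\sigma r$, so the conditional mean of $v^{3/4}$ is at most $\sigma^{-3/4}$. This gives the moment bound.
\end{proof}

\section{Lifting Hammersley's lines}

We return to dimension $d\ge3$. For the cube take $\theta=0$ and $s(y)=y_1$. For the diamond take $\theta=1$ and $s(t,x)=x_1$. Let $\varphi(s,t)$ be the $(d-1)$-dimensional volume of
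$$
\{y\in K;\ s(y)=s,\ t(y)\le t\},
$$
where $s\ge0$ in the case of the cube. For $v>0$, define $R(s,v)$ by $\varphi(s,R(s,v))=v$. The function $R$ is continuous, and it is even in $s$ for the diamond. The slice of $K$ at level $s$ contains a translate of the slice at level $0$, delayed by a time $|s|$. Therefore
\begin{equation}\label{eq:growth}
R(s,v)\le|s|+Cv^{1/(d-1)} .
\end{equation}

\begin{lem}[Lifting]\label{Lem:lift}
For every $\lambda>0$, we have $\tau\le\E\big[R(\lambda S,V/\lambda)\big]$.
\end{lem}

\begin{proof}
Fix $A,B,N$, and take $\Gamma_0,\Lambda_{N+1}$ independent of the $\Xi_n$. We construct $\Pi_1,\dots,\Pi_N$ from $\Xi_1,\dots,\Xi_N$ by induction. At the same time we attach a point $Y\in K$ to each lower corner of $\Gamma_n$ in the cylinder, in such a way that $s(Y)$ equals $\lambda$ times the abscissa of the corner, modulo $\lambda L$. For $n=0$ this can be done with $t(Y)\le\lambda L$.

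Assume that stage $n-1$ is complete. For $s\in[0,L)$, let $s'$ be the abscissa of its parent on $\Gamma_{n-1}$ and let $Y'$ be the point attached to this parent. Consider the slice
$$
Y'+\{y\in K;\ s(y)=\lambda(s-s')\}.
$$
On this slice, $s(\cdot)$ is congruent to $\lambda s$ modulo $\lambda L$. So the slices associated with different values of $s$ are disjoint. The map
$$
Y'+y\longmapsto\Big(s,\ \lambda\,\varphi\big(\lambda(s-s'),t(y)\big)\Big)
$$
sends Lebesgue measure on their union to Lebesgue measure on $[0,L)\times\R_+$. Let $\Pi_n$ be the image of the points of $\Xi_n$ lying in this union. It is a Poisson process, independent of everything built before.

Each lower corner of $\Gamma_n$ comes from a point $(s,v)\in\Pi_n$, and we attach to it the corresponding point $Y\in\Xi_n$. Almost surely,
$$
Y'\prec Y\qquad\text{and}\qquad t(Y)-t(Y')=R\big(\lambda(s-s'),v/\lambda\big).
$$

By Lemma \ref{Lem:contact} an optimal path goes from parent to child, so the points attached to it form a coloured chain. The same lemma gives
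$$
\E T_N\le\lambda L+N\int R(\lambda\sigma,v/\lambda)\,dQ_{A,B}.
$$
Thus $\tau$ is at most this integral, for all $A,B$. The same then holds with $Q_\eps$ in place of $Q_{A,B}$. We let $\eps\to0$ and use Theorem \ref{Th:step}, whose moment bound gives uniform integrability thanks to \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Put $k=d-1\ge2$.

\medskip
\noindent{\bf The cube.}
Here $R(s,v)=s+(k!\,v)^{1/k}$, and $S$ and $V$ are both $\mathrm{Exp}(2)$. Lemma \ref{Lem:lift} gives
$$
\tau\le\min_{\lambda>0}\Big\{\frac\lambda2+\frac{k}{b_k}(2\lambda)^{-1/k}\Big\}=d\,\big(4b_k^k\big)^{-1/d}.
$$
By Lemma \ref{Lem:tau}, $c_d^d\ge4b_k^k$. Since $b_k^k>k^k/k!\ge2^{k-1}$, we get $c_d>2$. The sequence $\Gamma(1+1/k)^k$ decreases from $\pi/4$ at $k=2$ to $e^{\Gamma'(1)}>0.56$. Hence
$$
\frac{b_d^d}{b_k^k}=\Big(1+\frac1k\Big)^k\frac{\Gamma(1+1/k)^k}{\Gamma(1+1/d)^d}\le\frac{e\pi}{4\times0.56}<4 .
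$$

\medskip
\noindent{\bf The diamond. Reduction to two moments.}
Now
$$
\varphi(s,t)=\omega_{d-2}\int_{|s|}^t(r^2-s^2)^{(d-2)/2}dr.
$$
For $x\ge0$ define $g(x)>x$ by
\begin{equation}\label{eq:g}
\int_x^{g(x)}(r^2-x^2)^{(d-2)/2}\,dr=\frac1k .
\end{equation}
By homogeneity, $R(s,v)=w\,g(|s|/w)$ with $w=(kv/\omega_{d-2})^{1/k}$. Suppose that $a\in(1,2]$ and $\beta>0$ satisfy
\begin{equation}\label{eq:tangent}
g(x)\le1+\beta x^a\qquad\text{for all }x\ge0 .
\end{equation}
Such pairs are provided by Lemma \ref{Lem:concave} in the appendix. Put
$$
b=\frac1k,\qquad c=\frac{a-1}k,\qquad\mu=\E[V^b],\qquad\nu=\E[S^aV^{-c}].
$$
Lemma \ref{Lem:lift} with $\lambda=k/(\omega_{d-2}\zeta^k)$ gives, for every $\zeta>0$,
$$
\tau\le\mu\zeta+\beta\nu\,(k/\omega_{d-2})^a\,\zeta^{1-ad}.
$$
Minimizing over $\zeta$, we obtain
\begin{equation}\label{eq:u}
\frac{\omega_{d-1}\tau^d}{d}\le u:=\frac{k\,\omega_{d-1}}{d\,\omega_{d-2}}\Big(\frac{ad}{ad-1}\Big)^d\mu^{d-1/a}\big((ad-1)\beta\nu\big)^{1/a}.
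\end{equation}
By Lemma \ref{Lem:tau} it is enough to achieve $u<1/2$.

We bound the two moments. By \eqref{eq:law} with $\theta=1$, for every $j\ge0$,
\begin{equation}\label{eq:mixed}
\E[S^j;V>r]=\Gamma(1+j)\,2^{-j}\,(1+r/2)^{1-j}e^{-4r-r^2}.
\end{equation}
Take $j=0$, integrate against $br^{b-1}dr$, and use $e^{-r^2}\le1-r^2+r^4/2$. With $M_i=b(b+1)\cdots(b+i-1)/4^i$, this gives
\begin{equation}\label{eq:mu}
\mu\le\bar\mu:=\Gamma(1+b)\,4^{-b}\Big(1+\frac{M_1}2-M_2-\frac{M_3}2+\frac{M_4}2+\frac{M_5}4\Big).
\end{equation}
Next take $j=a$ in \eqref{eq:mixed}. Under the law biased by $S^a$, the variable
$$
U=4V+V^2+(a-1)\log(1+V/2)
$$
is $\mathrm{Exp}(1)$. It satisfies $U/V\le\frac{7+a}2+V\le\frac{7+a}2+\frac U4$. Jensen's inequality for the Gamma law with parameter $1-c$ then gives
\begin{equation}\label{eq:nu}
\nu\le\bar\nu:=\Gamma(1+a)\,2^{-a}\,\Gamma(1-c)\Big(\frac{15+2a}4\Big)^c .
\end{equation}

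\medskip
\noindent{\bf The diamond, $d\ge9$.}
By Lemma \ref{Lem:concave} we may take $a=2$ and $2\beta=(d-2)/(d-3)$. The classical inequality $\Gamma(x+1)\ge\sqrt{x+1/4}\;\Gamma(x+1/2)$ gives $(\omega_{d-1}/\omega_{d-2})^2\le2\pi/(d-\frac12)$. Also $(\frac{2d}{2d-1})^{d-1/2}\le\sqrt e$. Hence
$$
u\le\Big(\frac{2\pi e\,(d-1)^2(d-2)}{d(d-\frac12)(d-3)}\Big)^{1/2}\mu^k\sqrt{\mu\nu}\le\sqrt{2\pi e}\;\mu^k\sqrt{\mu\nu},
$$
where the second inequality amounts to $d^2-7d+4\ge0$.

The quantity $\mu^k=\E[V^{1/k}]^k$ is non-increasing in $k$. The product $\mu\nu=\E[V^b]\,\E[S^2V^{-b}]$ is log-convex in $b$ and equals $1/2$ at $b=0$. For $b=1/8$, formulas \eqref{eq:mu} and \eqref{eq:nu} give $\bar\mu<0.7977$ and $\bar\nu<0.6621$. So $\mu^k<0.164$ and $\mu\nu<0.529$ for all $d\ge9$, and $u<0.494$.

\medskip
\noindent{\bf The diamond, $3\le d\le8$.}
We apply Lemma \ref{Lem:concave} at the point $x$ where $x/g(x)$ takes a chosen value $\eta$. In terms of the elementary integral $I=k\int_\eta^1(r^2-\eta^2)^{(d-2)/2}dr$, this means
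$$
g=I^{-1/k},\qquad x=\eta g,\qquad a=\frac{g-(g^2-x^2)^{-(d-2)/2}}{g-1},\qquad\beta=\frac{g-1}{x^a}.
$$
Here are the rounded values of these explicit expressions. The last column is the right-hand side of \eqref{eq:u} with $\bar\mu,\bar\nu$ in place of $\mu,\nu$.
\begin{center}
\begin{tabular}{c|cccccc|c}
$d$&$\eta$&$I$&$a$&$\beta$&$\bar\mu$&$\bar\nu$&bound on $u$\\\hline
3&0.7&0.2753&1.2928&0.6240&0.4524&0.6532&0.496\\
4&0.6&0.3520&1.5310&0.5341&0.5717&0.6996&0.480\\
5&0.5&0.4482&1.7049&0.5145&0.6493&0.7088&0.473\\
6&0.5&0.3958&1.7513&0.4955&0.7034&0.6699&0.462\\
7&0.5&0.3471&1.7783&0.4835&0.7432&0.6406&0.456\\
8&0.5&0.3031&1.7955&0.4752&0.7736&0.6187&0.452
\end{tabular}
\end{center}
In each case $u<1/2$, and the theorem is proved.
\end{proof}

\section{Comparing dimensions}

In this section we only consider the cube. Let $p_d(N,r)$ be the probability that $[0,r]^d$ contains a coloured chain of length $N$. Fix $\eps>0$ and put
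$$
r=(1+\eps)N/c_d,\qquad r'=(1+\eps)N/c_{d'}.
$$
By Lemma \ref{Lem:colour}, both $p_d(N,r)$ and $p_{d'}(N,r')$ tend to $1$ as $N\to\infty$.

\begin{proof}[Proof of Theorem \ref{Th:dim}]
{\bf First inequality.}
We replace the colours one at a time, in the spirit of McDiarmid's comparison argument \cite{McD}. Define a point process $\Xi'$ on $[0,r]^d\times[0,r']^{d'}$ as follows. Take a Poisson process on $[0,r]^d$, and place above each of its points an independent Poisson process on $[0,r']^{d'}$. For a Borel set $D$ with sections $D_x$,
$$
\P(\Xi'\cap D=\emptyset)=\exp\Big(-\int\big(1-e^{-|D_x|}\big)dx\Big)\ge e^{-|D|}.
$$
Given the other colours, a coloured chain of length $N$ exists if and only if the $n$-th process meets a certain set $D$. So the probability of this event can only decrease when $\Xi_1,\dots,\Xi_N$ are successively replaced by independent copies of $\Xi'$.

After the replacement it is at least $p_d(N,r)\,p_{d'}(N,r')$. Indeed, we may first select a coloured chain in $[0,r]^d$, and then look for one in the $N$ independent Poisson processes placed above its points. By Lemma \ref{Lem:colour} in dimension $d+d'$, it follows that $c_{d+d'}^{d+d'}\,r^d\,(r')^{d'}\ge N^{d+d'}$. We let $\eps\to0$.

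\medskip
\noindent{\bf Second inequality.}
From Poisson processes $\Xi_n$ on $[0,r]^d\times\R_+$, we build processes $\Xi'_n$ on $[0,r]^d$ by induction. Each point of $\Xi_n'$ will be the projection of a point of $\Xi_n$, called its lift.

At stage $n$, the parent of $x\in[0,r]^d$ is the lexicographically first point $x'\prec x$ which ends a coloured chain of $\Xi'_1,\dots,\Xi'_{n-1}$ of length $n-1$. Let $z(x)$ be the last coordinate of the lift of this parent, with $z(x)=0$ if $n=1$ or if there is no parent. Put $x$ in $\Xi'_n$, with mark $\xi$, when $(x,z(x)+\xi)\in\Xi_n$ for some $\xi\in(0,1)$. The $\Xi'_n$ are independent Poisson processes and, given them, the marks are i.i.d. uniform.

With probability tending to $1$, the $\Xi'_n$ contain a coloured chain of length $N$. Following parents from its endpoint selects such a chain without looking at the marks. Its lift is a coloured chain in dimension $d+1$, whose last coordinate ends at a sum of $N$ independent uniform variables. With high probability it thus lies in $[0,r]^d\times[0,(1+\eps)N/2]$. Lemma \ref{Lem:colour} gives $(1+\eps)^{d+1}c_{d+1}^{d+1}\ge2c_d^d$, and we let $\eps\to0$.
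\end{proof}

\appendix
\section{A concavity property of the light cone}

\begin{lem}\label{Lem:concave}
Let $d\ge3$ and let $g$ be defined by \eqref{eq:g}. Then $\log(g(x)-1)$ is a concave function of $\log x$, with slope
$$
a(x)=\frac{g-(g^2-x^2)^{-(d-2)/2}}{g-1}.
$$
Consequently \eqref{eq:tangent} holds with $a=a(x_0)$ and $\beta=(g(x_0)-1)x_0^{-a}$, for any $x_0>0$. If $d\ge4$, it also holds with $a=2$ and $\beta=\frac{d-2}{2(d-3)}$.
\end{lem}

\begin{proof}
Put $q=\sqrt{g^2-x^2}$ and $z=q^{-(d-2)}$, so that $g(0)=z(0)=1$. The integral in \eqref{eq:g} is homogeneous of degree $k$ in $(x,g)$, and Euler's identity gives $g-xg'=z$. The slope is therefore
$$
\frac{xg'}{g-1}=1+\frac{1-z}{g-1}=a(x).
$$
To see that it decreases, it is enough to show that $g$ increases and that $1-z$ is a concave function of $g-1$, that is, that $-z'/g'$ decreases.

Let $T$ have density proportional to $(r^2-x^2)^{(d-4)/2}$ on $(x,g)$. Differentiating \eqref{eq:g} gives $g'=x/\E T>0$. Hence $qq'=g'\,\E[g-T]>0$, so $q$ increases, and
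$$
-\frac{z'}{g'}=(d-2)\,q^{1-d}\;\E\Big[\frac{g-T}{q}\Big].
$$
Since $g-xg'>0$, the ratio $x/g$ increases, and so does $\xi=x/q$. Write $T=q\sqrt{\xi^2+Y^2}$. Then $Y$ has density proportional to $y^{d-3}(\xi^2+y^2)^{-1/2}$ on $(0,1)$. By monotonicity of the likelihood ratio, $Y$ increases stochastically with $\xi$. Moreover
$$
\frac{g-T}q=\sqrt{\xi^2+1}-\sqrt{\xi^2+Y^2}
$$
decreases in both $\xi$ and $Y$. So $-z'/g'$ decreases, and the concavity is proved.

The first family of bounds says that a concave function lies below its tangents. If $d\ge4$, then $\E T\to(d-3)/(d-2)$ as $x\to0$. Thus $(g-1)/x^2\to\frac{d-2}{2(d-3)}$ and $a(0^+)=2$. By concavity $(g-1)/x^2$ is non-increasing, which gives the last bound.
\end{proof}

\end{document}
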